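\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\fin}{\mathrm{in}}
\newcommand{\fout}{\mathrm{out}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}}

\title{Generalized Flow with Doubly Logarithmic Dependence\\ on the Input Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study generalized flows, and more broadly linear programs with $m$ variables and $n$ equations in which each variable occurs in at most two equations. The data are rationals with numerators and denominators at most $W$. We give two algorithms whose number of arithmetic operations depends on $W$ only through $\log\log W$.

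The first finds an exact optimum in $\tO(m^4(\log\log W)^2)$ time. It rests on a reduction from optimization to $\tO(m\log\log W)$ primal and dual feasibility computations, obtained by extrapolating the central path in logarithmic coordinates. Earlier exact algorithms either depend polynomially on $\log W$, or are strongly polynomial with a larger exponent.

The second applies when the variables are nonnegative and the costs have one sign. It achieves \emph{relative} error $\epsilon$ in the objective and in every equation in $\tO((m+n^{1.5})\cdot\polylog(\frac{\log W}{\epsilon}))$ time. The algorithm of Jiang, Kapralov, Li and Sidford, which we use as a subroutine, achieves additive error $\delta$ in $\tO((m+n^{1.5})\cdot\polylog(\frac{W}{\delta}))$ time.
\end{abstract}

\section{Introduction}

A generalized flow instance is a directed graph with gains $\gamma_e>0$ and capacities $u_e$. When $f_e$ units enter the edge $e$, $\gamma_ef_e$ units leave it. For a flow $f\ge 0$ and a vertex $v$, put
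\[
\fin_v(f)=\sum_{e\text{ enters }v}\gamma_ef_e,\qquad \fout_v(f)=\sum_{e\text{ leaves }v}f_e,\qquad \im_v(f)=\fin_v(f)-\fout_v(f).
\]
The two basic problems are the following.
\begin{itemize}
\item \emph{Generalized maximum flow}: maximize $\im_t(f)$ over $0\le f\le u$ with $\im_v(f)=0$ for $v\ne s,t$.
\item \emph{Generalized minimum cost flow}: minimize $c^\top f$ over $0\le f\le u$ with $\im(f)=b$.
\end{itemize}
Both are \emph{two-sparse LPs}, that is, programs
\begin{equation}\label{eq:lp}
\OPT=\min\{c^\top x:\ \A^\top x=b,\ \ell\le x\le u\}
\end{equation}
in which each row of $\A\in\R^{m\times n}$ has at most two nonzero entries.

Jiang, Kapralov, Li and Sidford \cite{JKLS} solve \eqref{eq:lp} to additive error $\delta$ in $\tO((m+n^{1.5})\polylog(W/\delta))$ time. They ask for a better, scale-invariant dependence on the input numbers. Scale is a real issue here, because gains multiply along paths. Consider a path of $n$ unit-capacity edges of gain $2$ that ends at the sink and cannot be reached from the source. The maximum flow is zero, yet an imbalance of $2^{-n}$ at the first vertex delivers a full unit. So even for $W=2$, an additive guarantee may say nothing about the optimum until $\log(1/\delta)=\Omega(n)$.

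For exact solutions, feasibility was understood long before optimization. Strongly polynomial algorithms for dual feasibility go back to Megiddo \cite{Meg}, and for primal feasibility to V\'egh \cite{Veg}. Both problems can be solved in $\tO(m^3)$ time \cite{HN,OV}. Optimization was settled only in 2024 \cite{DKNOV}, by an interior point method that uses neither algorithm and has a much larger running time bound.

\subsection{Our Results}

All data are rationals whose numerators and denominators have absolute value at most $W\ge4$. Time means the number of arithmetic operations and comparisons, and $\tO$ hides $\polylog(m)$ factors. For floating-point inputs with $\beta$-bit words, $\log\log W=O(\beta)$.

Our main result says that optimization costs little more than $m$ feasibility computations.

\begin{theorem}[Exact solutions]\label{thm:exact}
There is a deterministic algorithm that finds an optimal solution of a feasible two-sparse LP in $\tO(m^4(\log\log W)^2)$ time.
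\end{theorem}

The reduction behind this bound, Theorem~\ref{thm:reduction}, holds for arbitrary constraint matrices. It can be viewed as an analogue of the classical reduction from minimum cost flow to $\tO(m)$ maximum flows \cite{Tar}. That reduction depends on proximity bounds, which fail in the presence of gains. Ours uses none.

Our second result has an error guarantee that is invariant under rescaling of the variables and equations. We write $|\A|$ for the entrywise absolute value.

\begin{theorem}[Relative error]\label{thm:rel}
Consider a feasible two-sparse LP with $\ell\ge0$, and with $c\ge0$ or $c\le0$. There is an algorithm that, given $\epsilon\in(0,1/2)$, runs in $\tO((m+n^{1.5})\polylog(\frac{\log W}{\epsilon}))$ time and with high probability outputs $x$ with
\[
\ell\le x\le u,\qquad |\A^\top x-b|\le\epsilon\,(|\A|^\top x+|b|)\ \text{ entrywise},\qquad c^\top x\le\OPT+\epsilon|\OPT|.
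\]
\end{theorem}

The middle condition is the componentwise backward error of Oettli and Prager \cite{OP}. It says that $x$ becomes exactly feasible after each entry of $\A$ and $b$ is changed by at most an $\epsilon$ fraction of itself.

\begin{corollary}[Generalized flows]\label{cor:flow}
Both generalized flow problems can be solved exactly in the time of Theorem~\ref{thm:exact}. Generalized maximum flow, and generalized minimum cost flow with $c\ge0$, can be solved with the guarantees and in the time of Theorem~\ref{thm:rel}.
\end{corollary}

Neither algorithm is strongly polynomial, since a power of $\log\log W$ remains. The exact algorithm is far from linear time, and for small $W$ weakly polynomial methods are faster. Its advantage is that it takes $m^{4+o(1)}$ time for all inputs with up to $2^{m^{o(1)}}$ bits.

\subsection{Related Work}

\paragraph{Generalized flow.} Table~\ref{tab} lists the closest results, and \cite{JKLS} surveys the older ones. The recent extension to convex objectives \cite{JLSZ} also has additive error and a logarithmic dependence on $W$.

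\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
\textbf{Reference} & \textbf{Guarantee} & \textbf{Time}\\ \hline
Vaidya \cite{Vai} & exact & $m^{1.5}n^2\log W$\\
Dadush, Koh, Natura, Olver, V\'egh \cite{DKNOV} & exact & $m^{3.5}$ dense iterations\\
Theorem~\ref{thm:exact} & exact & $m^4(\log\log W)^2$\\ \hline
Daitch, Spielman \cite{DS}; Lee, Sidford \cite{LS} & additive & $m\sqrt n\,\polylog(W/\delta)$\\
Jiang, Kapralov, Li, Sidford \cite{JKLS} & additive & $(m+n^{1.5})\,\polylog(W/\delta)$\\
Theorem~\ref{thm:rel} & relative & $(m+n^{1.5})\,\polylog((\log W)/\epsilon)$\\ \hline
\end{tabular}
\caption{Bounds for generalized minimum cost flow, omitting $\polylog(m)$ factors.}\label{tab}
\end{table}

\paragraph{Strongly polynomial algorithms.} The method of \cite{DKNOV,DKNOV2} takes $\tO(\sqrt m)$ iterations per unit of total straight line complexity \cite{ADLNV}. That complexity is $\tO(mn)$ per variable for uncapacitated instances. With capacities this gives $\tO(m^{3.5})$ iterations, each involving dense linear algebra. General linear programming has very recently been shown to be strongly polynomial. The bound in \cite{SPLP}, which builds on work of OpenAI, has exponent $50$.

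\paragraph{Techniques.} The bounds tracked in Section~\ref{sec:reduction} form the max central path of \cite{ADLNV}. Splitting the variables into two sets along a long step is a feature of layered least squares methods \cite{VY,ADLNV}. The view of the central path in logarithmic coordinates comes from \cite{ABGJ}. Testing an extrapolated point also appears in the one-dimensional look-ahead Newton method of \cite{DKNV}. What is new here is the rule for guessing the split, and the argument that bounds the number of wrong guesses.

The labels of Section~\ref{sec:labels} solve a one-player energy game \cite{BFLMS}. Encoding game weights as exponents in a linear program is a known device \cite{Sch}. We use it with a base close to $1$ and iterate.

\subsection{Organization}

Section~\ref{sec:overview} sketches both algorithms, and Section~\ref{sec:prelim} collects the tools we cite. Sections~\ref{sec:reduction} and~\ref{sec:oracles} give the reduction to feasibility and its oracles. Sections~\ref{sec:labels} and~\ref{sec:dom} find the scaling needed for relative error. Section~\ref{sec:main} proves the main theorems.

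\section{Technical Overview}\label{sec:overview}

\paragraph{Extrapolating the central path.} A central point with duality gap about $g$ gives bounds $x_e^*\le X_e$ and $s_e^*\le S_e$ on the optimal primal variable and dual slack, with $X_eS_e=g$. When $\log g$ falls by $L$, this decrease is shared between $\log X_e$ and $\log S_e$. For each $e$, we guess that the bound which received the larger share can be lowered by a further $2L$.

The guess is tested by asking for a feasible $x$ and, separately, a feasible $s$ below the guessed bounds. If both exist, then $\log g$ falls by $2L$ and the step length has doubled. If not, some guessed bound lies below the optimum. That bound is then within $O(L)$ of its final value, and it has just moved by $\Omega(L)$. So its logarithmic distance to the final value has shrunk by a constant factor. This can happen only $O(\log(m\log W))$ times per variable. The algorithm never needs to know which variable was responsible.

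\paragraph{Finding the right units.} To get relative error from an additive solver, we find a flow $z$ that is nearly conserved at every vertex and dominates every circulation up to a polynomial factor. We solve the LP in the units given by $z$. We then add a small multiple of $z$, so that the additive errors are small compared with the flow through each vertex.

Finding $z$ comes down to the system $p_w=\min_{e=(v,w)}\max(\lambda_e,h_e+p_v)$, whose data are logarithms of capacities and gains. Suppose $p$ is known to within $R$. We replace $\max(\alpha,\beta)$ by $\log_t(t^\alpha+t^\beta)$, where $t^R=\poly(nR)$. The system becomes a two-sparse LP with small numbers, and its solution determines $p$ to within $R/3$. Initially $R=\poly(m/\epsilon)\log W$, so $O(\log R)$ rounds are affordable.

\section{Preliminaries}\label{sec:prelim}

Vector inequalities are entrywise and $\log$ is base $2$. We may assume that $\A$ has no zero row or column, so $n\le2m$. By repeated squaring, $O(\log R)$ operations suffice to compute $\rho^j$ for $|j|\le R$, or to round a number in $[\rho^{-R},\rho^R]$ to a power of $\rho$.

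\paragraph{Incidence matrices.} A matrix is \emph{monotone} if every row has at most one positive and at most one negative entry. It is an \emph{incidence matrix} if every row has exactly one of each. In that case, after scaling the variables, $\A^\top x=\im(x)$ for a graph with gains. We write $\mathbf 1_v$ for a unit vector. The next two reductions are standard; see \cite{Hoc}.

\begin{lemma}[Doubling]\label{lem:double}
For each two-sparse LP there is an LP with an incidence matrix $\A'$, two copies of each variable and two equations $(i,\pm)$ for each equation $i$, with the following properties. Duplicating a feasible solution gives a feasible solution of the same cost. Conversely, averaging the copies in $x'$ gives a vector $x$ of the same cost, and for $r=\A'^\top x'-b'$ and $T=|\A'|^\top x'$,
\[
(\A^\top x-b)_i=\tfrac12(r_{i,+}-r_{i,-}),\qquad (|\A|^\top x)_i=\tfrac12(T_{i,+}+T_{i,-}).
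\]
\end{lemma}
\begin{proof}
Write a row as $\alpha\mathbf 1_i+\beta\mathbf 1_j$, with $i=j$ and $\alpha=\beta$ if it has a single nonzero entry. Its two copies are
\[
|\alpha|\mathbf 1_{(i,\operatorname{sgn}\alpha)}-|\beta|\mathbf 1_{(j,-\operatorname{sgn}\beta)}\quad\text{and}\quad
|\beta|\mathbf 1_{(j,\operatorname{sgn}\beta)}-|\alpha|\mathbf 1_{(i,-\operatorname{sgn}\alpha)}.
\]
Each has the original bounds and half the cost. Put $b'_{i,\pm}=\pm b_i$. The entry $\alpha$ contributes $\alpha$ times one copy to equation $(i,+)$, and $-\alpha$ times the other copy to equation $(i,-)$. The same holds for $\beta$, and the claims follow.
\end{proof}

\begin{lemma}[Removing capacities]\label{lem:uncap}
An LP \eqref{eq:lp} with an incidence matrix is equivalent to one with an incidence matrix, $2m$ variables and only the bounds $x\ge0$. The dual of the new LP has a solution with all slacks positive.
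\end{lemma}
\begin{proof}
Shift so that $\ell=0$. Let $e$ have row $\alpha\mathbf 1_w-\beta\mathbf 1_v$ with $\alpha,\beta>0$. Create a vertex $z$ with $b_z=-u_e$, and add $\beta u_e$ to $b_v$. Use rows $\alpha\mathbf 1_w-\mathbf 1_z$ and $\beta\mathbf 1_v-\mathbf 1_z$ for the variables $x_e$ and $u_e-x_e$. Both dual slacks are positive when the dual variable of $z$ is large.
\end{proof}

\paragraph{Cited algorithms.} We use four known results. The first three are deterministic.

\begin{theorem}[\cite{OV}]\label{thm:ov}
For an incidence matrix $\A$, one can find $x\ge0$ with $\A^\top x\ge b$, or report that none exists, in $\tO(m^2n)$ time.
\end{theorem}

\begin{theorem}[\cite{HN}]\label{thm:hn}
Given $m$ inequalities in $n$ variables, each involving at most two variables, one can find a solution or report that none exists in $O(mn^2\log m)$ time.
\end{theorem}

\begin{theorem}[\cite{CLS,vdB}]\label{thm:ipm}
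Let $\mathbf M$ have $N$ columns and full row rank, and suppose that $\mathbf Mz=h$, $z\ge0$ is feasible. Suppose all entries of $\mathbf M$, $h$ and of every solution are at most $H$ in absolute value. Then one can find $z\ge0$ with $\|\mathbf Mz-h\|_1\le\delta$ in $\tO(N^3\log(H/\delta))$ time.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{JKLS}}]\label{thm:jkls}
Consider a feasible two-sparse LP. Let $H$ bound the absolute values of its data, the absolute reciprocals of the nonzero entries of $\A$, and the ratio $\max_e(u_e-\ell_e)/\min_e(u_e-\ell_e)$. In $\tO((m+n^{1.5})\polylog(H/\delta))$ time one can find, with high probability, $x\in[\ell,u]$ with $\|\A^\top x-b\|_\infty\le\delta$ and $c^\top x\le\OPT+\delta$.
\end{theorem}

\begin{corollary}\label{cor:solver}
If the data of a feasible two-sparse LP are at most $H\ge2$ in absolute value, then the guarantee of Theorem~\ref{thm:jkls} with $\delta=1/H$ can be reached in $\tO((m+n^{1.5})\polylog(H))$ time.
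\end{corollary}
\begin{proof}
Let $\zeta=1/(4mH^2)$. Replace entries of $\A$ of absolute value below $\zeta$ by zero, and raise each $u_e$ by $\zeta$. Add to each equation a zero-cost slack variable in $[-m\zeta H,m\zeta H]$. The old optimum extends to a feasible solution. Apply Theorem~\ref{thm:jkls} with error $\zeta$, and clip the output to $[\ell,u]$. The dropped entries, the slacks and the clipping each add at most $m\zeta H=1/(4H)$ to the errors.
\end{proof}

\section{Optimization from Feasibility}\label{sec:reduction}

In this section $\A\in\R^{m\times n}$ is arbitrary, with $n=O(m)$. Let
\[
\cP=\{x\ge0:\A^\top x=b\},\qquad \cD=\{s\ge0: s=c-\A y\text{ for some }y\}.
\]
We minimize $c^\top x$ over $\cP$, using three oracles.
\begin{itemize}
\item $\textsc{Primal}(\bar x)$ returns $x\in\cP$ with $x\le\bar x$, and fails if there is none.
\item $\textsc{Dual}(\bar s)$ returns $s\in\cD$ with $s\le\bar s$, and fails if there is none.
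\item $\textsc{Width}(\bar s)$ is called only when $Q=\{s\in\cD:s\le\bar s\}$ contains a positive vector. It returns powers of two $\sigma_e$ with $\max_Qs_e\le\sigma_e\le8\max_Qs_e$ for all $e$.
\end{itemize}

\begin{theorem}\label{thm:reduction}
Suppose that $\cP\ne\emptyset$, and that $\cD$ is bounded and contains a positive vector. Let $U\ge4$ be a given power of two such that all nonzero coordinates of the vertices of $\cP$ and $\cD$ lie in $[1/U,U]$. Then optimal primal and dual solutions can be found with $O(m\log\log(mU))$ oracle calls, and $\tO(m^3+m\log\log U)$ further time per call. Every nonzero bound passed to an oracle has the form $2^j$ with $|j|=O(\log(mU))$.
\end{theorem}

Since $\cD$ is bounded, the kernel of $\A^\top$ contains a positive vector. Hence so does $\cP$, and the central path exists. Fix optimal vertices $x^*$ and $s^*$. Put $\gap(x)=c^\top x-\OPT$ and $\gap(s)=\OPT-b^\top y$, so that
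\begin{equation}\label{eq:gap}
x^\top s=\gap(x)+\gap(s)\qquad\text{for all }x\in\cP,\ s\in\cD .
\end{equation}
For $g>0$ define $\cD_g=\{s\in\cD:\gap(s)\le g\}$ and
\[
S_e(g)=\max_{s\in\cD_g}s_e>0,\qquad X_e(g)=g/S_e(g).
\]

\begin{lemma}\label{lem:mono}
The functions $S_e$ and $X_e$ are nondecreasing. Every $x\in\cP$ satisfies $x_e\le(g+\gap(x))/S_e(g)$. Moreover $x^*\le X(g)$ and $s^*\le S(g)$.
\end{lemma}
\begin{proof}
The function $S_e$ is nondecreasing, nonnegative and concave, so $S_e(g)/g$ is nonincreasing. For the second claim, apply \eqref{eq:gap} to the $s$ attaining $S_e(g)$. The last claim follows from $\gap(x^*)=\gap(s^*)=0$.
\end{proof}

Let $K=2^k$ be the least power of two with $K\ge32m$, and let $L_0=4k$.

\begin{definition}[State]
A \emph{state} is a pair $(g,\sigma)$, where $g$ and all $\sigma_e$ are powers of two and $S(g)\le\sigma\le K\,S(g)$.
\end{definition}

\begin{lemma}[Centering]\label{lem:center}
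Given $x\in\cP$ and a power of two $g\ge\gap(x)$, one call to \textsc{Width} gives a state $(g,\sigma)$.
\end{lemma}
\begin{proof}
Let $\bar s_e$ be the least power of two that is at least $\min(U,2g/x_e)$. By \eqref{eq:gap}, the set $Q=\{s\in\cD:s\le\bar s\}$ satisfies $\cD_g\subseteq Q\subseteq\cD_{4mg}$. By Lemma~\ref{lem:mono}, $S(4mg)\le4m\,S(g)$. So $\sigma=\textsc{Width}(\bar s)$ lies between $S(g)$ and $32m\,S(g)$.
\end{proof}

\subsection{Jumps}

Take a state $(g,\sigma)$, a set $B\subseteq[m]$ and an integer $L\ge0$, and put $\theta=2^{-L}K^{-2}$. The \emph{jump} $(B,L)$ calls $\textsc{Primal}(\bar x)$ and $\textsc{Dual}(\bar s)$ with
\[
(\bar x_e,\bar s_e)=\begin{cases}(Kg/\sigma_e,\ \theta\sigma_e)&\text{if }e\in B,\\ (\theta Kg/\sigma_e,\ \sigma_e)&\text{if }e\notin B.\end{cases}
\]
It \emph{succeeds} if neither call fails. The outputs then satisfy $\gap(x)\le x^\top s\le m\theta Kg\le2^{-L}g$, so Lemma~\ref{lem:center} gives a state with gap parameter $2^{-L}g$.

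To analyze failures, define the \emph{distances}
\[
d_e^P(g)=\log\frac{X_e(g)}{x_e^*},\qquad d_e^D(g)=\log\frac{S_e(g)}{s_e^*}.
\]
They lie in $[0,\infty]$ and do not increase as $g$ decreases. At most $m$ of them are finite, because $x_e^*s_e^*=0$.

\begin{lemma}[A failed extrapolation shows progress]\label{lem:fail}
Let $(g^-,\sigma^-)$ and $(g,\sigma)$ be states with $g=2^{-L}g^-$ and $L\ge L_0$. Let
\begin{equation}\label{eq:B}
B=\{e:\ \sigma_e\le2^{-L/2}\sigma_e^-\}.
\end{equation}
If the jump $(B,L')$ from $(g,\sigma)$ fails, then one of the distances $d$ satisfies
\[
d(g)<L'+2k\qquad\text{and}\qquad d(g^-)\ge d(g)+L/4.
\]
\end{lemma}
\begin{proof}
The ratio $\sigma^-_e/\sigma_e$ is within a factor $K$ of $S_e(g^-)/S_e(g)$. So for $e\in B$,
\[
\log\frac{S_e(g^-)}{S_e(g)}\ge\frac L2-k\ge\frac L4 ,
\]
and for $e\notin B$,
\[
\log\frac{X_e(g^-)}{X_e(g)}=L-\log\frac{S_e(g^-)}{S_e(g)}\ge\frac L2-k\ge\frac L4 .
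\]
Let $\theta=2^{-L'}K^{-2}$. If \textsc{Primal} fails, then $x^*_e>\bar x_e$ for some $e$. Since $Kg/\sigma_e\ge X_e(g)\ge x_e^*$, we must have $e\notin B$ and $x^*_e>\theta X_e(g)$. Take $d=d_e^P$. If \textsc{Dual} fails, then in the same way some $e\in B$ has $s_e^*>\theta S_e(g)$. Take $d=d_e^D$.
\end{proof}

We also need a short jump that always succeeds.

\begin{lemma}[Short jump]\label{lem:short}
Given a state and any $x^0\in\cP$, one can find in $\tO(m^3)$ time a set $B$ for which the jump $(B,L_0)$ succeeds.
\end{lemma}
\begin{proof}
Rescale by $\hat x_e=x_e\sigma_e/g$ and $\hat s_e=s_e/\sigma_e$. Then $\hat x^*\le K$ and $\hat s^*\le1$. It suffices to find $B$ with $\hat s_e^*\le K^{-6}$ on $B$ and $\hat x_e^*\le K^{-6}$ outside $B$.

Compute the orthogonal projector $\Pi$ onto the range of $\operatorname{diag}(\sigma)^{-1}\A$. Put $p=\Pi\hat x^0$ and $q=(I-\Pi)\operatorname{diag}(\sigma)^{-1}c$. The equations defining $\cP$ and $\cD$ become $\Pi\hat x=p$ and $(I-\Pi)\hat s=q$. For all vectors,
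\begin{equation}\label{eq:split}
\hat x^\top\hat s=(\Pi\hat x)^\top\hat s+\hat x^\top(I-\Pi)\hat s .
\end{equation}
For feasible pairs this equals $p^\top\hat s+q^\top\hat x$. In particular $p^\top\hat s^*+q^\top\hat x^*=0$. Let $\tau=K^{-7}$, and consider the linear system
\begin{gather*}
\Pi\hat x+(I-\Pi)\hat s=p+q,\qquad p^\top\hat s+q^\top\hat x\le m\tau^2,\\
\hat x+\hat s\ge2\tau,\qquad 0\le\hat x\le2K,\qquad 0\le\hat s\le1 .
\end{gather*}
The central point with $\hat x_e\hat s_e=\tau^2$ for all $e$ satisfies it. Indeed, its duality gap is $m\tau^2g\le g$, so the upper bounds follow from Lemma~\ref{lem:mono}. The data are polynomially bounded, because $\|p\|_2\le\|\hat x^*\|_2$ and $\|q\|_2\le\|\hat s^*\|_2$. After adding slack variables, the system has full row rank.

Apply Theorem~\ref{thm:ipm} with $\delta=\tau^2/(3K)$. It returns $\hat x,\hat s\ge0$ that violate each inequality by at most $\delta$, and for which $\Pi\hat x-p$ and $(I-\Pi)\hat s-q$ have Euclidean norm at most $\delta$. By \eqref{eq:split},
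\[
\hat x^\top\hat s^*+\hat x^{*\top}\hat s\ \le\ (p^\top\hat s^*+q^\top\hat x^*)+(p^\top\hat s+q^\top\hat x)+\delta(\|\hat s^*\|_2+\|\hat x^*\|_2)\ \le\ 2m\tau^2 .
\]
Let $B=\{e:\hat x_e\ge\hat s_e\}$. Since $\max(\hat x_e,\hat s_e)\ge\tau/2$, we get $\hat s^*_e\le4m\tau$ on $B$ and $\hat x_e^*\le4m\tau$ outside $B$. Finally, $4m\tau\le K^{-6}$.
\end{proof}

\subsection{The Algorithm}

\begin{enumerate}
\item Let $g_0=KU^2$. Apply Lemma~\ref{lem:center} to $g_0$ and $x^0=\textsc{Primal}(U,\dots,U)$. Make a short jump, of length $L_1=L_0$.
\item Suppose jump $i$ had length $L_i$ and reached the state $(g_i,\sigma^i)$. While $g_i\ge1/(KU^2)$, do the following.
\begin{itemize}
\item Define $B$ by \eqref{eq:B} from the states $i-1$ and $i$.
\item Try the jumps $(B,L')$ for $L'=2L_i,\ L_i,\ L_i/2,\ \dots,\ L_0$. Jump $i+1$ is the first one that succeeds.
\item If all of them fail, jump $i+1$ is the short jump of Lemma~\ref{lem:short}.
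\end{itemize}
\item From the last state $(g,\sigma)$, jump with $B=\{e:\sigma_e<1/U\}$ and $\theta=0$. Return the two oracle outputs.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
\textbf{Correctness.} Step 1 is valid because $\gap(x^0)=x^{0\top}s^*\le mU^2$. In Step 3, each $e\in B$ has $s_e^*<1/U$, and each $e\notin B$ has $x_e^*\le Kg/\sigma_e\le KgU<1/U$. These coordinates are therefore zero, so both calls succeed. Their outputs are complementary, and hence optimal.

\textbf{Number of calls.} Every $s\in\cD$ has $\gap(s)=x^{*\top}s\le g_0$. So $1/U\le S_e(g_0)\le U$, and every finite distance is at most $\log(KU^4)$ at $g_0$. Define
\[
\Phi(g)=\sum_{d\text{ finite}}\log(d(g)+L_0).
\]
This potential is nonnegative, does not increase during the algorithm, and starts at $O(m\log\log(mU))$.

Call an iteration of Step 2 \emph{slow} if $L_{i+1}=2^{-j}L_i$ with $j\ge0$. It attempts at most $j+3$ jumps. One of them used the set \eqref{eq:B}, had length at most $2L_{i+1}$, and failed. By Lemma~\ref{lem:fail}, some distance satisfies $d(g_i)+L_0\le\frac72L_{i+1}$ and $d(g_{i-1})\ge d(g_i)+L_i/4$. Therefore
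\[
\Phi(g_{i-1})-\Phi(g_i)\ge\log(1+2^j/14)=\Omega(j+3).
\]
Thus the sum of $j+3$ over the slow iterations is $O(m\log\log(mU))$.

Every other iteration attempts one jump and doubles the length. The lengths are $O(\log(mU))$, because the loop ends once their sum exceeds $\log(K^2U^4)$. So the number of doublings exceeds the sum of the values $j$ by at most $O(\log\log(mU))$. This bounds the number of oracle calls.

\textbf{Size of the bounds.} Throughout, $|\log g|=O(\log(mU))$. Also $g/(g_0U)\le S_e(g)\le U$ by Lemma~\ref{lem:mono}. This gives the claim on the exponents. The work outside the oracles consists of rounding and of Lemma~\ref{lem:short}.
\end{proof}

\section{Oracles for Monotone Matrices}\label{sec:oracles}

Now let $\A$ be monotone. The oracle \textsc{Dual} is given by Theorem~\ref{thm:hn}. The reduction in the next lemma is known \cite[Section 8]{Veg}, and we include it to track its cost.

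\begin{lemma}\label{lem:primal}
\textsc{Primal} can be implemented in $\tO(m^3)$ time.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:double} and~\ref{lem:uncap}, it suffices to solve $\A^\top x=b$, $x\ge0$ for an incidence matrix. Apply Theorem~\ref{thm:ov} to $(\A,b)$ and to $(-\A,-b)$. If either call fails, the system is infeasible. Otherwise we get $x^+,x^-\ge0$ with $\A^\top x^-\le b\le\A^\top x^+$.

After reversing the edges where it is negative, $h=x^+-x^-$ is a flow with no negative imbalance. Generalized flow decomposition \cite{GPT} splits it, in $O(m^2)$ time, into pieces that agree with $h$ in sign. Each piece is a circulation, or a flow-generating cycle with a path to a single vertex. Let $h^v$ be the sum of the pieces that end at $v$, so that $\A^\top h^v=(\A^\top h)_v\mathbf 1_v$. For suitable $\alpha_v\in[0,1]$, the vector $x^-+\sum_v\alpha_vh^v$ satisfies all equations. It lies coordinatewise between $x^-$ and $x^+$, so it is nonnegative.
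\end{proof}

\begin{lemma}\label{lem:width}
Suppose that $Y=\{y:0\le c-\A y\le\bar s\}$ is bounded and its description has bit length $\mathcal L$. Then $\textsc{Width}(\bar s)$ can be implemented in $\tO(m^3\log\mathcal L)$ time.
\end{lemma}
\begin{proof}
Find a point of $Y$ by Theorem~\ref{thm:hn}, and move it to a vertex by Gaussian elimination. Translate so that this vertex is $0$. The inequalities are monotone, so $Y$ has a greatest element $y^{\max}$ and a least element $y^{\min}$. Their nonzero coordinates have magnitudes between $2^{-\poly(\mathcal L)}$ and $2^{\poly(\mathcal L)}$.

Each two-variable inequality has the form $y_w\le\varphi(y_v)$ with $\varphi$ affine and increasing. View it as an edge $(v,w)$, and let $\varphi_P$ be the composition along a walk $P$. Call a number $t$ \emph{safe at $v$} if it satisfies the one-variable inequalities on $y_v$, and $\varphi_C(t)\ge t$ for every closed walk $C$ at $v$ with at most $n$ edges. The safe numbers form an interval that contains $y_v$ for every $y\in Y$. As in \cite{AS}, one Bellman--Ford run tests safety in $O(mn)$ time.

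\textbf{Claim.} \emph{Let $t\ge y^0$ for some $y^0\in Y$, with each $t_v$ safe at $v$. Then the greatest element of $Y$ below $t$ can be computed in $O(mn)$ time.}

Let $y_w$ be the infimum of $\varphi_P(t_v)$ over all $v$ and all walks $P$ from $v$ to $w$, including the empty walk. The values propagated along a walk stay above $y^0$. If the value at an intermediate vertex $v'$ exceeds $t_{v'}$, we can start the walk at $v'$ instead. Otherwise all intermediate values are safe, and we can delete any simple cycle. Neither change increases the final value. So the infimum is attained on simple paths, and Bellman--Ford computes $y$. This vector satisfies the two-variable inequalities and $y^0\le y\le t$, so it lies in $Y$. It dominates every element of $Y$ below $t$, which proves the claim.

\textbf{Approximate extremes.} For each $v$, binary search over powers of two finds a safe $t_v\ge y_v^{\max}/2$. We take $t_v=0$ if no power in the range is safe. Since $y^{\max}/2\in Y$, the claim gives $p\in Y$ with $p\ge y^{\max}/2$. Symmetrically we find $q\in Y$ with $q\le y^{\min}/2$.

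The set $Y'=Y\cap[q,p]$ contains $y/2$ for every $y\in Y$. Each slack $s_e$ is affine in $y$ and nonnegative at $0$. Hence $\max_{Y'}s_e\ge\frac12\max_Ys_e$.

\textbf{Slacks.} If row $e$ has no positive entry, then $p$ maximizes $s_e$ on $Y'$. Otherwise let $v$ be the position of its positive entry. Apply the claim to $p$ with its $v$th coordinate replaced by $\mu=(p_v+q_v)/2$, and call the result $y^v$. It dominates $(p+q)/2$, so $y^v_v=\mu$. Since $s_e$ is nondecreasing in the other coordinates, $y^v$ maximizes $s_e$ on $\{y\in Y':y_v=\mu\}$.

The function $t\mapsto\max\{s_e:y\in Y',\ y_v=t\}$ is concave and nonnegative on $[q_v,p_v]$. Its value at the midpoint is therefore at least half its maximum, and $s_e(y^v)\ge\frac14\max_Ys_e$. We multiply these estimates by $4$ and round up to powers of two. In total there are $O(n\log\mathcal L)$ Bellman--Ford runs.
\end{proof}

\section{Computing Bottleneck Labels}\label{sec:labels}

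We turn to relative error. Consider a directed graph, with loops allowed, and integers $\lambda_e,h_e$ on its edges. A \emph{policy} $\pi$ chooses one entering edge at each vertex. It is \emph{proper} if $h$ has negative sum on every cycle of $\pi$. Let $e_1,e_2,\dots$ be the infinite walk that follows $\pi$ backwards from $w$. For $t>1$ define
\[
p^\pi_w=\sup_{j\ge1}\Big(\lambda_{e_j}+\sum_{i<j}h_{e_i}\Big),\qquad q^\pi_w=\sum_{j\ge1}t^{\lambda_{e_j}+\sum_{i<j}h_{e_i}} .
\]
The vector $q^\pi$ is finite exactly when $\pi$ is proper. In that case $p^\pi$ can be computed in $O(n)$ time. The walk has at most $n$ distinct edges, and each return to an edge lowers the exponent by at least $1$. So
\begin{equation}\label{eq:soft}
t^{p^\pi_w}\le q^\pi_w\le n\,\frac t{t-1}\,t^{p^\pi_w}.
\end{equation}

\begin{lemma}\label{lem:bellman}
Suppose a proper policy exists. Then the coordinatewise minima $p=\min_\pi p^\pi$ and $q=\min_\pi q^\pi$ over proper policies are each attained by a single policy, and
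\[
p_w=\min_{e=(v,w)}\max(\lambda_e,\ h_e+p_v),\qquad q_w=\min_{e=(v,w)}\big(t^{\lambda_e}+t^{h_e}q_v\big).
\]
\end{lemma}
\begin{proof}
Let $\pi$ be proper. If $t^{\lambda_e}+t^{h_e}q^\pi_v<q^\pi_w$ for some $e=(v,w)$, switch to $e$ at $w$. Unrolling along the new policy $\pi'$ gives $q^{\pi'}\le q^\pi$, strictly at $w$. In particular $\pi'$ is proper. This process ends with a policy whose vector $q$ satisfies the second equation. Unrolling that equation along any proper $\pi'$ gives $q\le q^{\pi'}$.

There are finitely many policies, so one of them is optimal for arbitrarily large $t$. Take logarithms to base $t$, let $t\to\infty$, and use \eqref{eq:soft} to obtain the claims on $p$.
\end{proof}

\begin{theorem}\label{thm:labels}
Suppose $|\lambda_e|,|h_e|\le R_0$ for all $e$, and a proper policy is given. Then a proper policy with $p^\pi=p$ can be found, with high probability, in $\tO((m+n^{1.5})\polylog(R_0))$ time.
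\end{theorem}
\begin{proof}
We maintain a proper policy $\pi$ and an integer $R$ with $p^\pi\le p+R$. Initially $R=(n+1)R_0$ works. We show how to replace $R\ge1$ by $\lfloor R/3\rfloor$.

\textbf{Bounding the data.} Put $\phi=p^\pi-R$. For $e=(v,w)$, replace $\lambda_e$ by $\lambda_e-\phi_w$ and $h_e$ by $h_e+\phi_v-\phi_w$. This subtracts $\phi$ from the value of every policy, so now $0\le p\le R$.

On an optimal policy, $\lambda_e\le p_w$ and $h_e\le p_w-p_v$. So we may delete all edges with $\lambda_e>R$ or $h_e>R$. Next, raise every $\lambda_e$ and $h_e$ below $-R-1$ to $-R-1$. The two inequalities still hold on the optimal policy, and the second is strict wherever $h_e$ was raised. Hence that policy stays proper and keeps its value. Conversely, a policy that is proper after raising was proper before, and its value was no larger. It therefore suffices to work with the modified instance.

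\textbf{A linear program with small numbers.} Let $J=2n(R+1)$, and find by bisection a $t$ with $J^3\le t^R\le J^4$. Then $\ln t\ge1/R$, so $t/(t-1)\le R+1$. The numbers $\alpha_e=t^{\lambda_e}$ and $\beta_e=t^{h_e}$ lie in $[J^{-8},J^4]$, and $q\le J^5$ by \eqref{eq:soft}. Consider the two-sparse LP
\[
\min\ \alpha^\top x\quad\text{subject to}\quad\sum_{e\text{ enters }w}x_e-\sum_{e\text{ leaves }w}\beta_ex_e=1\ \text{ for all }w,\qquad0\le x\le J^{14}.
\]
For $e=(v,w)$ put $r_e=\alpha_e+\beta_eq_v-q_w\ge0$. If $x$ has residual $\xi_w$ in equation $w$, then
\begin{equation}\label{eq:red}
\alpha^\top x=r^\top x+\sum_wq_w(1+\xi_w).
\end{equation}
Take the policy attaining $q$. For every $w$ and $j$, put $\beta_{e_1}\cdots\beta_{e_{j-1}}$ on the $j$th edge of the backward walk from $w$. The sum satisfies the equations and costs $\sum_wq_w\le nJ^5$, so its entries are at most $J^{14}$. By \eqref{eq:red}, the optimum is $\sum_wq_w$.

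\textbf{Extracting a policy.} Apply Corollary~\ref{cor:solver} with $H=4mJ^{14}$. By \eqref{eq:red}, the output has $r^\top x\le(1+nJ^5)/H\le J^6/H$. Let $\pi'$ choose at each vertex the entering edge with the largest $x_e$. Such an edge has $x_e\ge1/(2m)$, so $r_e\le J^{-8}/2\le\alpha_e/2$. Thus $2q_w\ge\alpha_e+\beta_e\cdot2q_v$ on $\pi'$.

Unrolling gives $q^{\pi'}\le2q$, so $\pi'$ is proper. By \eqref{eq:soft}, $t^{p^{\pi'}_w}\le J\,t^{p_w}$. Since $J\le t^{R/3}$ and the values are integers, $p^{\pi'}\le p+\lfloor R/3\rfloor$. After $O(\log(nR_0))$ rounds, $R=0$.
\end{proof}

\section{A Flow that Dominates All Circulations}\label{sec:dom}

Consider a graph whose gains and capacities lie in $[2^{-\mathcal L},2^{\mathcal L}]$. A \emph{circulation} is a flow $0\le f\le u$ with $\im(f)=0$. Let $T(f)=\fin(f)+\fout(f)$, and fix $\eta\in(0,1/2]$. Both algorithms in this section succeed with high probability and take $\tO((m+n^{1.5})\polylog(\mathcal L/\eta))$ time.

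\begin{lemma}[Supply bounds]\label{lem:supply}
One can compute $a\in[0,u]$ with the following properties.
\begin{enumerate}
\item Every circulation satisfies $f\le(m/\eta)\,a$.
\item Given $0\le r\le a$, one can compute in $O(m)$ time a flow $0\le f\le(3m/\eta)\,u$ with $|\im(f)-\fout(r)|\le3\eta\,T(f)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\rho=1+\eta$. Choose integers $h_e,\lambda_e$ with
\[
\hat\gamma_e=\rho^{-h_e}\in[\rho\gamma_e,\rho^2\gamma_e],\qquad\hat u_e=\rho^{h_e-\lambda_e}\in[u_e,\rho u_e].
\]
They are bounded in absolute value by an integer $R_0=O(\mathcal L/\eta)$. At every vertex add an artificial loop with $h=-1$ and $\lambda=(2n+3)R_0$. These loops form a proper policy. Theorem~\ref{thm:labels} gives an optimal policy $\pi$ and the labels $p$. Put $y_v=\rho^{p_v}$. By Lemma~\ref{lem:bellman}, every original edge $e=(v,w)$ satisfies
\begin{equation}\label{eq:y}
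\hat\gamma_ey_w\le\max(1/\hat u_e,\ y_v),\qquad\text{with equality if }e\in\pi .
\end{equation}

Let $V_0$ be the set of vertices whose backward walk reaches an artificial loop, and let $V_1$ be the rest. Then $p\ge(n+3)R_0$ on $V_0$ and $p\le nR_0$ on $V_1$. By Lemma~\ref{lem:bellman}, an original edge $e=(v,w)$ with $w\in V_0$ therefore has $v\in V_0$ and $\hat\gamma_ey_w\le y_v$. For $e=(v,w)$, set $a_e=0$ if $v\in V_0$, and $a_e=\min(u_e,1/y_v)$ otherwise.

\textbf{Part 1.} A circulation satisfies $\sum_{e=(v,w)}f_e(y'_v-\gamma_ey'_w)=0$ for every vector $y'$. First take $y'=y$ on $V_0$ and $y'=0$ on $V_1$. The coefficient of $f_e$ is positive when $v\in V_0$ and zero otherwise. So $f_e=0$ whenever $v\in V_0$.

Next take $y'=y$. By \eqref{eq:y}, $\rho\gamma_ey_w\le y_v+1/u_e$. Summing against $f$ gives $\eta\sum_ef_ey_v\le\sum_ef_e/u_e\le m$. Hence $f_e\le m/(\eta y_v)$.

\textbf{Part 2.} Work first with the gains $\hat\gamma$. Let $w\in V_1$ have policy edge $e=(v,w)$. To deliver an amount $d\le1/y_w$ at $w$, put $d/\hat\gamma_e$ on $e$. By \eqref{eq:y} this is at most $\min(\hat u_e,1/y_v)$, so we can continue from $v$, and so on indefinitely. Each cycle of $\pi$ in $V_1$ has gain at least $\rho$. The total placed on any edge $e$ is thus at most $\hat u_e\rho/\eta\le3u_e/\eta$.

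Do this for every edge $e'$ with $r_{e'}>0$, delivering $r_{e'}$ at its tail. The sum $f$ is at most $(3m/\eta)u$, and has imbalance $\fout(r)$ under $\hat\gamma$. It is the unique flow on the original edges of $\pi$ within $V_1$ that has this imbalance. We compute it by processing the trees of $\pi$ and then solving one equation per cycle. Returning to the gains $\gamma$ changes the imbalance by at most $(\rho^2-1)\fin(f)\le3\eta T(f)$.
\end{proof}

\begin{theorem}\label{thm:dom}
Let $\kappa=7m^2/\eta^2$. One can compute a flow $0\le z\le u$ with $|\im(z)|\le3\eta T(z)$ such that every circulation satisfies $f\le\kappa z$.
\end{theorem}
\begin{proof}
Reverse each edge, giving it gain $1/\gamma_e$ and capacity $\gamma_eu_e$. The map $f_e\mapsto\gamma_ef_e$ sends flows to flows of the reversed graph, and exchanges $\fin$ and $\fout$. Apply Lemma~\ref{lem:supply} to both graphs. In the original units this gives vectors $a$ and $a'$. Let $r=\min(a,a')$, so that every circulation is at most $(m/\eta)r$.

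Part 2 gives flows $f,f'\le(3m/\eta)u$ with
\[
|\im(f)-\fout(r)|\le3\eta T(f),\qquad|\im(f')+\fin(r)|\le3\eta T(f').
\]
Then $z=\frac\eta{7m}(r+f+f')$ has all the stated properties.
\end{proof}

\section{Two-Sparse Linear Programs and Generalized Flows}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Apply Lemmas~\ref{lem:double} and~\ref{lem:uncap}. For every vertex $v$, add two nonnegative variables with rows $\pm\mathbf 1_v$ and cost $M=2^{\poly(m)\log W}$. In the dual they impose $|y_v|\le M$. By the standard bounds on basic solutions, we may take $M$ larger than all absolute coordinates of some optimal dual solution, and of a dual solution with positive slacks. The new variables are then zero in every optimum, by complementary slackness.

The resulting matrix is monotone and has $O(m)$ rows and columns. Its dual region is bounded and contains a point with positive slacks. So Theorem~\ref{thm:reduction} applies with $U=2^{\poly(m)\log W}$, and makes $\tO(m\log\log W)$ oracle calls. Each call has bit length $\poly(m)\log W$. By Theorem~\ref{thm:hn} and Lemmas~\ref{lem:primal} and~\ref{lem:width}, it takes $\tO(m^3\log\log W)$ time.
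\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rel}]
Move each $b_v\ne0$ into the matrix, as a zero-cost variable with row $-b_v\mathbf 1_v$ and both bounds equal to $1$. Apply Lemma~\ref{lem:double} and scale the variables. We now have the problem of minimizing $c^\top x$ subject to $\im(x)=0$ and $0\le\ell\le x\le u$. It suffices to achieve $|\im(x)|\le\epsilon T(x)$ together with the cost bound. Let $m$ now denote the number of edges, and put $\eta=\epsilon/(8m)$.

\textbf{One run.} Discard edges of capacity zero, and compute $z$ by Theorem~\ref{thm:dom}. Every feasible flow is at most $\kappa z$. So we may discard edges with $z_e=0$, and write $f_e=\kappa z_e\hat f_e$ with $\hat f_e\le1$. Divide each remaining equation by $T_v(z)$. Divide the objective by $C=|c|^\top z$, unless $C=0$. All data are now at most $\kappa$ in absolute value, so Corollary~\ref{cor:solver} gives $f\in[\ell,u]$ with
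\[
|\im(f)|\le\eta^2T(z),\qquad c^\top f\le\OPT+\eta^2C .
\]
Output $x=\min(u,\ f+\eta z)$. Then $x\ge f$, $x\ge\eta z$ and $0\le f+\eta z-x\le\eta x$. Therefore
\[
|\im(x)|\le\eta^2T(z)+3\eta^2T(z)+\eta T(x)\le5\eta T(x)\le\epsilon T(x).
\]

\textbf{Costs $c\le0$.} One run suffices. We have $c^\top x\le c^\top f\le\OPT+\eta|c|^\top x$, which gives $|c|^\top x\ge|\OPT|/(1+\eta)$.

\textbf{Costs $c\ge0$.} For a budget $\Theta\ge0$, make a run with the capacity of each edge of positive cost lowered to $\min(u_e,\Theta/c_e)$. This instance may be infeasible, so we stop the run at its time bound. \emph{Accept} $\Theta$ if the run outputs $x\in[\ell,u]$ with $|\im(x)|\le\epsilon T(x)$ and $c^\top x\le2\Theta$.

If $\Theta\ge\OPT$, the lowered capacities keep the optimum, and $C\le m\Theta$. Then
\[
c^\top x\le\OPT+2\eta m\Theta ,
\]
and $\Theta$ is accepted. If $\Theta=0$ is accepted we are done. Otherwise $\OPT$ is positive, so it lies strictly between $2^{-\mathcal L}$ and $2^{\mathcal L}$ for some $\mathcal L=\poly(m)\log W$. Binary search over powers of two, with $O(\log\mathcal L)$ runs, finds an accepted $\Theta$ with $\Theta/2<\OPT$.

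Make one more run with $2\Theta$, and return the cheaper accepted output. If $\OPT\ge2\Theta$, the first output costs at most $\OPT$. Otherwise the second is accepted and costs at most $\OPT+4\eta m\Theta\le(1+\epsilon)\OPT$. Each run takes $\tO((m+n^{1.5})\polylog(\mathcal L/\epsilon))$ time.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:flow}]
Minimum cost flow already has the form \eqref{eq:lp}. For maximum flow, omit the equation at $s$. Add a variable with row $-\mathbf 1_t$, cost $-1$ and bounds $0$ and $mW^2$, and require conservation at $t$. All other costs are zero, so $c\le0$.
\end{proof}

\section{Conclusion and Open Problems}

We have shown that generalized flows can be computed exactly with $\tO(m\log\log W)$ feasibility computations. We have also shown that relative error can be reached with $\polylog(\frac{m\log W}{\epsilon})$ calls to an additive solver on instances with small numbers. Faster subroutines would improve both running times, and the $n^{1.5}$ term in Theorem~\ref{thm:rel} comes only from Theorem~\ref{thm:jkls}.

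The main open question is whether the factor $\log\log W$ can be removed while keeping $\tO(m)$ feasibility computations. A further goal is to bring exact generalized flow down to the $\tO(m^2)$ bound of Orlin \cite{Orl} for ordinary minimum cost flow. We also leave open whether Theorem~\ref{thm:rel} extends to costs of both signs.

\end{document}
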